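\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\gol}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}

\title{Bi-Lagrangian structures induced by tangents and by rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the affine tangent spaces of two Lagrangian submanifolds of $\R^{2n}$ never form a flat bi-Lagrangian structure. This answers a question of Tabachnikov in every dimension; the case $n=1$ is due to Domitrz and Zubilewicz. Such a structure cannot be Einstein for $n\le2$, but Ricci-flat examples exist for every $n\ge5$. We also show that two hypersurfaces of a space form induce a structure of constant scalar curvature on the space of rays only if they lie on one round sphere in $\R^3$.
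\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{bi-Lagrangian structure} $(U,\omega,\fol,\gol)$, or \emph{Lagrangian $2$-web} \cite{Tab}, is a symplectic manifold with two everywhere transverse Lagrangian foliations. Exactly one torsion-free connection $\nabla$ preserves $\omega$ and both foliations \cite{Hess}. It is the Levi-Civita connection of an associated neutral metric $g$, so one can speak of flat, Ricci-flat and Einstein structures, and of their scalar curvature. All data in this paper are $C^\infty$.

Tabachnikov \cite[I.6]{Tab} asked which members of the following two families are flat.
\begin{enumerate}
\item[(1)] Two hypersurfaces $H,K\subseteq\R^n$ induce a structure on an open set of rays. A leaf consists of the rays through a fixed point of $H$, respectively of $K$.
\item[(2)] Two immersed Lagrangian submanifolds $L,K$ of $(\R^{2n},\sum dp_i\wedge dq_i)$ induce a structure on an open subset of $\R^{2n}$. The leaves of $\fol$ are open subsets of affine tangent spaces of $L$, and likewise for $\gol$ and $K$. We call such foliations \emph{induced by tangents}.
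\end{enumerate}

Using computer algebra, Domitrz and Zubilewicz proved that a structure of type (1) is never flat, and is Ricci-flat exactly when $n=3$ and $H,K$ lie on one sphere \cite[Theorem 2]{DZ}. A related global characterization of $S^2$ by random chords appears in \cite{BCHMS}. For type (2), Domitrz and Zubilewicz excluded flatness when $n=1$, under a regularity assumption \cite[Theorem 23]{DZ}. Kurokawa \cite{K1} gave a short proof of this by showing that in a flat planar web of straight lines one family is parallel. He also analysed the pole of the curvature where two tangents coalesce \cite{K1,K2}. These results on type (2) all concern the plane. Our main theorem solves problem (2) in all dimensions. It has no regularity assumption, and only one foliation has to be induced by tangents.

\begin{thm}\label{thm:flat}
Let $n\ge1$ and let $(U,\omega,\fol,\gol)$ be a bi-Lagrangian structure on a nonempty open subset of the standard symplectic space $\R^{2n}$. Suppose that $\fol$ is induced by tangents to a Lagrangian submanifold and that the leaves of $\gol$ are open subsets of affine subspaces. Then $\nabla$ is not flat.
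\end{thm}

Neither hypothesis can be dropped. Every Lagrangian foliation is locally part of a flat structure. A pencil of lines and a family of parallel lines form a flat planar web (see \cite{K1}), and products of such webs are flat with affine leaves.

It is natural to ask whether Ricci-flatness is excluded too. The answer depends on the dimension.

\begin{thm}\label{thm:ricci}
Consider structures of type $(2)$ on nonempty open subsets of $\R^{2n}$.
\begin{enumerate}
\item[(a)] If $\Rc=\lambda g$ for a constant $\lambda$, then $\lambda=0$ and $n\ge3$.
\item[(b)] For every $n\ge5$ there is a Ricci-flat structure of this type.
\end{enumerate}
\end{thm}

We do not decide whether Ricci-flat examples exist for $n=3,4$.

For type (1) we extend the classification of \cite{DZ} in two ways: Ricci-flatness is weakened to constancy of the scalar curvature, and $\R^n$ is replaced by any simply connected space form, whose rays are its oriented geodesics.

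\begin{thm}\label{thm:rays}
Let $n\ge2$ and let $H,K$ be hypersurface-germs in $\R^n$, $S^n$ or $\mathbb H^n$ at distinct, non-antipodal points, transverse to the geodesic joining these points. The induced structure-germ on the space of rays has constant scalar curvature if and only if the ambient space is $\R^3$ and $H,K$ lie on one round sphere.
\end{thm}

In the exceptional case the structure is Ricci-flat but not flat \cite[Theorem 2]{DZ}.

The proof of Theorem \ref{thm:flat}, in Section \ref{sec:flat}, uses the reflection of a tangent space in its point of tangency. This is the Lagrangian outer billiard of Fuchs and Tabachnikov \cite{FT}. Flatness turns these reflections into automorphisms of a finite field extension, and finiteness forces them to coincide. Sections \ref{sec:ricci} and \ref{sec:rays} prove the other two theorems. The obstructions there come from poles of the curvature, as in \cite{K1}. Since smooth germs cannot be continued to the place where a pole should occur, we detect poles by valuations.

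\section{Preliminaries on curvature, tangents and valuations}

\subsection{Curvature in adapted coordinates}

Choose coordinates $(x,y)$ with $x$ constant on the leaves of $\fol$ and $y$ constant on those of $\gol$. Write $\omega=\sum A_{ij}\,dx_i\wedge dy_j$ and $J=\det A$. We use the following standard facts (\cite{Vais}; see also \cite[Proposition 1 and Theorem 16]{DZ}). The connection is flat if and only if locally there are such coordinates with $A=I$. Up to nonzero constant factors, $g$ and $\Rc$ have coefficients $A_{ij}$ and $\partial_{x_i}\partial_{y_j}\log|J|$, and the scalar curvature is
\begin{equation}\label{eq:scal}
\Sc=\sum_{i,j}(A^{-1})_{ji}\,\partial_{x_i}\partial_{y_j}\log|J|.
\end{equation}

\subsection{Foliations induced by tangents}

Let $\varphi:TL\to\R^{2n}$ be the map $(X,\ba)\mapsto X+\ba$. The next lemma makes regularity assumptions unnecessary.

\begin{lem}\label{lem:reg}
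If a foliation $\fol$ of a nonempty open set $U$ is induced by tangents to $L$, then $\varphi$ maps some nonempty open subset of $TL$ diffeomorphically into $U$, taking fibres to leaves.
\end{lem}
\begin{proof}
The set of $(X,\ba)$ with $T_XL=T_{X+\ba}\fol$ is closed in $\varphi^{-1}(U)$ and is mapped onto $U$. It is a countable union of compact sets, each of which either consists of critical points of $\varphi$ or lies in an open set on which $\varphi$ is a diffeomorphism. By Baire's theorem the image of one of them has an interior point. By Sard's theorem that set is of the second kind.
\end{proof}

We restrict to such an open set, and choose linear Darboux coordinates in which the leaves under consideration are graphs over the $q$-space. Then $L$ is parametrized by $X(x)=(x,\operatorname{grad}f_L(x))$, and its tangent spaces are
\[
p=S(x)q+r(x),\qquad S=f_L'',\quad r=\operatorname{grad}f_L-Sx.
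\]
Put $a=q-x$, so that $\ba=(a,Sa)$. Let $C=f_L'''(x)$, a symmetric trilinear form, and let $C[a]$ be the matrix $C(a,\cdot,\cdot)$. Since $dp=S\,dq+C[a]\,dx$, the map $\varphi$ is a local diffeomorphism exactly where $\det C[a]\ne0$. The $x$-gradient of the Taylor polynomial $j^2_xf_L(q)$ is $\frac12C[a]a$. Hence
\begin{equation}\label{eq:omega}
\omega=\sum_{i,j}C[a]_{ij}\,dx_i\wedge dq_j=\sum_i dx_i\wedge d\big(\tfrac12C[a]a\big)_i.
\end{equation}

If $\gol$ is induced by tangents to $K$, apply Lemma \ref{lem:reg} again and denote the corresponding objects by $y,Y,f_K,T,w,b,C'$. Put $M=S(x)-T(y)$ and $D=\det M$. Then
\begin{equation}\label{eq:dq}
Mq=w-r,\qquad M\,dq=C'[b]\,dy-C[a]\,dx.
\end{equation}
Let $h(x,y)$ be the value of $j^2_xf_L-j^2_yf_K$ at its critical point $q$. By \eqref{eq:omega} and \eqref{eq:dq},
\begin{equation}\label{eq:A}
A=C[a]M^{-1}C'[b]=\big(\partial_{x_i}\partial_{y_j}h\big),\qquad
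J=\frac{\det C[a]\,\det C'[b]}{D}.
\end{equation}

\subsection{Mixed valuations}

Let $\Bbbk_1,\Bbbk_2$ be algebraic closures of the fraction fields of $\CC[[x]]$ and $\CC[[y]]$, where $x,y$ are tuples of variables centred at a chosen point. Partial derivatives extend uniquely to these fields, and in each field their common kernel is $\CC$. The ring $R=\Bbbk_1\otimes_\CC\Bbbk_2$ is a domain. Passing to Taylor series turns a polynomial identity between smooth functions of $x$ and smooth functions of $y$ into an identity in $R$.

A \emph{product} is an element $\alpha\beta$ with $\alpha\in\Bbbk_1^*$ and $\beta\in\Bbbk_2^*$. A \emph{mixed valuation} is a normalized discrete valuation $\nu$ of $\Frac R$ whose ring $\OO$ is the localization of $R$ at a prime. We write $\pi$ for a uniformizer and $\equiv$ for congruence modulo $\pi\OO$. Nonzero elements of $\Bbbk_1$ and $\Bbbk_2$ are units of $\OO$.

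\begin{lem}\label{lem:val}
Let $0\ne\psi\in\Frac R$.
\begin{enumerate}
\item[(a)] If $\psi$ is not a product, then $\nu(\psi)\ne0$ for some mixed valuation $\nu$.
\item[(b)] For every mixed valuation, $\OO$ is stable under the partial derivatives, and some $\partial_{x_i}\pi$ and some $\partial_{y_j}\pi$ are units. If $\nu(\psi)\ne0$, then
\[
\min_i\nu(\partial_{x_i}\psi)=\min_j\nu(\partial_{y_j}\psi)=\nu(\psi)-1,\qquad
\min_{i,j}\nu(\partial_{x_i}\partial_{y_j}\log\psi)=-2.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Choose subfields $k_i\subseteq\Bbbk_i$, finitely generated over $\CC$, with $\psi\in\Frac R_0$ for $R_0=k_1\otimes k_2$. This ring is a regular Noetherian domain. By Rosenlicht's unit theorem, every unit of a tensor product of two domains over an algebraically closed field is a tensor product of units \cite{Ros,Jaffe}. So $\psi$ has nonzero order at a height-one prime $\mathfrak p_0$ of $R_0$. Let $\pi$ be a uniformizer there.

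As $R$ is faithfully flat over $R_0$, there is a prime $\mathfrak p$ minimal among those lying over $\mathfrak p_0$. For any larger pair of finitely generated fields, the corresponding ring $R_1$ is a localization of a smooth $R_0$-algebra, and $\mathfrak p\cap R_1$ is minimal over $\mathfrak p_0R_1$ by going-down. Thus $R_{\mathfrak p}$ is a directed union of discrete valuation rings with the same uniformizer $\pi$, and is itself one.

(b) Stability is clear. If all $\partial_{x_i}\pi\equiv0$, then the nonzero proper ideal $R\cap\pi\OO$ is stable under all $\partial_{x_i}$. Take a nonzero element $\sum\alpha_l\beta_l$ of it with the fewest terms, scaled so that $\alpha_1=1$. Its $x$-derivatives have fewer terms, so they vanish. The $\beta_l$ are linearly independent, so all $\alpha_l$ are constant. The element therefore lies in $\Bbbk_2^*$, a contradiction. The same argument applies to $y$. The formulas follow by differentiating $\pi^{\nu(\psi)}$ times a unit.
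\end{proof}

\section{Flatness of structures induced by tangents}\label{sec:flat}

Throughout this section we assume that the structure in Theorem \ref{thm:flat} is flat. Locally $\omega=\sum du_i\wedge dv_i$, where $u=u(x)$ and $v$ is constant on the leaves of $\gol$. We use $(x,v)$ as coordinates on a product of balls $B_1\times B_2$, with $0\in B_2$. Contracting both expressions for $\omega$ with $\partial_{x_i}$ and using \eqref{eq:omega}, we see that $\frac12C[a]a-u'(x)^Tv$ does not depend on $v$. Therefore
\begin{equation}\label{eq:even}
v=\Phi_x\big(a(x,v)\big),\qquad \Phi_x(a)=\tfrac12u'(x)^{-T}C[a]a+\Phi_x(0).
\end{equation}
For each $x$ the map $\Phi_x$ is polynomial and even. Let $\Lambda_v=\{p=T(v)q+w(v)\}$ be the affine subspace containing the leaf labelled $v$. It contains the point $X(x)+\ba(x,v)$ for each $x$. The main step is to show that the reflected points also lie in an affine subspace.

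\begin{lem}\label{lem:reflect}
There are a ball $B\subseteq B_1$ and a nonempty open set $V\subseteq B_2$ such that, for each $v\in V$, the points $X(x)-\ba(x,v)$ with $x\in B$ lie in an $n$-dimensional affine subspace $\tilde\Lambda_v$.
\end{lem}
\begin{proof}
By \eqref{eq:even} and the inverse function theorem, $a(x,\cdot)$ is real-analytic on $B_2$ for each $x$. Inside the fraction field of the real-analytic germs at $v=0$, let $\mathbb E_x$ be the field generated over $\R$ by the $n$ components of $a(x,\cdot)$. It contains $\R(v)$. Hence these components are algebraically independent and $\mathbb E_x/\R(v)$ is finite. Since $\Phi_x$ is even, $a\mapsto-a$ defines an automorphism $\sigma_x$ of $\mathbb E_x$ over $\R(v)$.

We have
\begin{equation}\label{eq:incid}
\big(S(x)-T(v)\big)\big(x+a(x,v)\big)=w(v)-r(x).
\end{equation}
The map $x\mapsto x+a(x,0)$ is a local diffeomorphism, as it gives the $q$-coordinates on a leaf of $\gol$. So every somewhere dense subset of $B_1$ contains points $x^0,\dots,x^n$ with affinely independent images. For any such points, the equations \eqref{eq:incid} determine $T$ and $w$ by Cramer's rule. Thus $T,w$ are analytic at $0$, and the field $\mathbb E$ generated over $\R$ by their entries lies in the compositum of the fields $\mathbb E_{x^j}$. Conversely, solving \eqref{eq:incid} for $a$ shows that $\mathbb E_x\subseteq\mathbb E$ for every $x$.

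It follows that $\mathbb E$ is a finite extension of $\R(v)$. In characteristic zero such an extension has finitely many intermediate fields, each with finitely many automorphisms over $\R(v)$. Hence the pair $(\mathbb E_x,\sigma_x)$ is constant on a set $Z$ which is dense in some ball $B$. Choosing the $x^j$ in $Z$ shows that this pair is $(\mathbb E,\sigma)$ for an automorphism $\sigma$ of $\mathbb E$.

Put $\tilde T=\sigma(T)$ and $\tilde w=\sigma(w)$. Applying $\sigma$ to \eqref{eq:incid} gives, for $x\in Z$,
\[
\big(S(x)-\tilde T(v)\big)\big(x-a(x,v)\big)=\tilde w(v)-r(x).
\]
Fix a ball about $0$ on which the entries of $\tilde T,\tilde w$ are quotients of analytic functions, and let $V$ be the part of it where the denominators do not vanish. The identity holds for $v\in V$ by analytic continuation, and then for all $x\in B$ by continuity. Take $\tilde\Lambda_v=\{p=\tilde T(v)q+\tilde w(v)\}$.
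\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Replace $L$ by $X(B)$. Its tangent spaces cover an open set, so $L$ lies in no affine hyperplane.

Let $v\in V$. Each point of $L$ is the midpoint of a point of $\Lambda_v$ and a point of $\tilde\Lambda_v$. So these subspaces are transverse, and they meet in a single point $O_v$. Let $I_v$ be the linear involution equal to $1$ on the direction of $\Lambda_v$ and to $-1$ on that of $\tilde\Lambda_v$. Applying it to $X-O_v=\frac12(X+\ba-O_v)+\frac12(X-\ba-O_v)$ gives
\begin{equation}\label{eq:field}
\ba(x,v)=I_v\big(X(x)-O_v\big).
\end{equation}
Thus the affine vector field $\zeta_v(z)=I_v(z-O_v)$ is tangent to $L$.

We claim that $O_v$ does not depend on $v$. Fix $v_0\in V$ and move the origin to $O_{v_0}$. The operator $\operatorname{ad}\zeta_{v_0}$ is diagonalizable, with eigenvalues $0,\pm2$ on linear vector fields and $\pm1$ on constant ones. So a polynomial in this operator sends $\zeta_v$ to its constant part $c=-I_vO_v$, which is therefore tangent to $L$. As $L$ is Lagrangian, the linear function $\omega(c,\cdot)$ is constant on $L$. Hence $c=0$, that is, $O_v=0$.

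Now differentiate \eqref{eq:field} in $x$ along $\partial_a=\sum a_i\partial_{x_i}$. Since $\partial_aX=\ba$, we get $\partial_a\ba=I_v\ba=X$. On the other hand $\partial_a\ba=(\partial_aa,\ S\partial_aa+C[a]a)$. Consequently
\[
C[a]a=\operatorname{grad}f_L(x)-S(x)x.
\]
The right-hand side does not depend on $v\in V$, which contradicts \eqref{eq:even}.
\end{proof}

\section{Ricci curvature of structures induced by tangents}\label{sec:ricci}

\subsection{Obstructions}

\begin{proof}[Proof of Theorem \ref{thm:ricci}(a)]
By \eqref{eq:A}, after rescaling $\lambda$, the Einstein equation gives $\partial_{x_i}\partial_{y_j}\log J=\lambda\,\partial_{x_i}\partial_{y_j}h$ in $\Frac R$. For any mixed valuation, Lemma \ref{lem:val}(b) shows that the least order of the right-hand sides is either nonnegative or at most $-3$. So $\nu(J)=0$. By Lemma \ref{lem:val}(a), $J$ is a product, and therefore $\lambda=0$.

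For $n=1$ a Ricci-flat structure is flat, so Theorem \ref{thm:flat} applies. Let $n=2$.

\emph{Choice of a valuation.} Since $C[\xi]a=C[a]\xi$, we have $C[\xi]\ne0$ for $\xi\ne0$, and likewise for $C'$. So the matrices $\partial_{x_i}S$ span a plane in the three-dimensional space of symmetric matrices, and so do the $\partial_{y_j}T$. These planes cannot be orthogonal for a nondegenerate pairing. Hence the elements
\[
\partial_{x_i}\partial_{y_j}\log D=\tr\big(M^{-1}\,\partial_{x_i}S\,M^{-1}\,\partial_{y_j}T\big)
\]
do not all vanish, and $D\in R$ is not a product. Choose a mixed valuation with $\delta=\nu(D)>0$. Then
\begin{equation}\label{eq:balance}
\nu(\det C[a])+\nu(\det C'[b])=\delta.
\end{equation}
Write $\partial_\xi=\sum\xi_i\partial_{x_i}$ and $\partial'_\eta=\sum\eta_j\partial_{y_j}$.

\emph{A common tangent direction.} By \eqref{eq:dq}, $A=-(\partial q/\partial x)^TM(\partial q/\partial y)$. So $q\in\OO^2$ would imply $\nu(J)\ge\delta$. Hence $q=\pi^{-k}e$ with $e\in\OO^2$, $e\not\equiv0$ and $k\ge1$. From $Mq=w-r$ we get $k\le\delta$ and $Me\equiv0$. Also $\pi^ka\equiv\pi^kb\equiv e$.

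By \eqref{eq:balance} and symmetry we may assume $\nu(\det C[a])>0$, so that $\det C[e]\equiv0$. The nonzero binary form $\det C[\,\cdot\,]$ splits over $\Bbbk_1$. Thus a unit multiple of $e$ is congruent to some $e_1\in\Bbbk_1^2$ with $\det C[e_1]=0$ and one coordinate equal to $1$. Take $\eta\not\equiv0$ in $\OO^2$ with $\partial'_\eta\pi=0$. Differentiating $Me_1\equiv0$ gives $C'[e_1]\eta\equiv0$. So $e_1\equiv e_1'$ for some $e_1'\in\Bbbk_2^2$ with $\det C'[e_1']=0$.

Complete these vectors to bases $e_1,e_2$ of $\Bbbk_1^2$ and $e_1',e_2'$ of $\Bbbk_2^2$. From now on $a_i,b_j$ denote the coordinates of $a,b$ in these bases. Put
\[
E_i=(e_i,Se_i),\qquad E_j'=(e_j',Te_j'),\qquad \Omega_{ij}=\omega(E_i,E_j')=e_i^TMe_j'.
\]
Then $\nu(\det\Omega)=\delta$, and $E_1-E_1'=\pi Z$ with $Z\in\OO^4$. Hence
\begin{equation}\label{eq:Om}
\Omega_{1j}=\pi\,\omega(Z,E_j'),\qquad \Omega_{j1}=\pi\,\omega(Z,E_j).
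\end{equation}
Moreover $\partial_\xi E_1\equiv(\partial_\xi\pi)Z$ and $\partial'_\eta E_1'\equiv-(\partial'_\eta\pi)Z$. Pairing these with $E_j$ and $E_j'$ gives
\begin{equation}\label{eq:CZ}
C(\xi,e_1,e_j)\equiv(\partial_\xi\pi)\,\omega(Z,E_j),\qquad
C'(\eta,e_1',e_j')\equiv-(\partial'_\eta\pi)\,\omega(Z,E_j').
\end{equation}

\emph{Case 1: $\omega(Z,E_1)$ is a unit.} By \eqref{eq:CZ}, $C[e_1]e_1\ne0$ and $C'[e_1']e_1'\ne0$. So we may choose $e_2\in\ker C[e_1]$ and $e_2'\in\ker C'[e_1']$. Both cubic forms are then diagonal, and \eqref{eq:balance} reads $\nu(a_1a_2b_1b_2)=\delta$. By \eqref{eq:CZ}, $\partial_{e_2}\pi\equiv\partial'_{e_2'}\pi\equiv0$, so these two derivations do not lower orders.

If $\Omega_{22}\equiv0$, then $M\equiv0$ by \eqref{eq:Om}, and $C[e_2]=\partial_{e_2}M\equiv0$, which is false. Since $\nu(\Omega_{11})=1$, it follows that $\delta=1$. Thus $k=1$, $\nu(a_1)=\nu(b_1)=-1$, and $\nu(a_2)+\nu(b_2)=3$.

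By \eqref{eq:dq}, $\sum_i\Omega_{ij}\,\partial'_{e_2'}a_i=C'(b,e_2',e_j')$. Solving this system gives
\[
\partial'_{e_2'}a_2=\frac{\Omega_{11}}{\det\Omega}\,C'(e_2',e_2',e_2')\,b_2.
\]
So $\nu(b_2)\ge\nu(a_2)$, and by symmetry the two orders are equal. Their sum cannot be $3$.

\emph{Case 2: $\omega(Z,E_1)\equiv0$.} Now $C[e_1]e_1=0$, so $C(e_1,e_2,e_2)\ne0$ and $\det C[a]$ is a unit times $a_2^2$. The same holds for $C'$. By \eqref{eq:CZ} and \eqref{eq:Om}, $\nu(\Omega_{12})=\nu(\Omega_{21})=1$ and $\nu(\Omega_{11})\ge2$. Since
\[
\partial_{x_i}\partial_{y_j}\Omega_{11}=\omega(\partial_{x_i}E_1,\partial_{y_j}E_1')\equiv0,
\]
Lemma \ref{lem:val}(b) gives $\nu(\Omega_{11})\ge3$. Hence $\delta=2$ and $\nu(a_2)+\nu(b_2)=1$.

Put $P_j=\omega(Y-X,E_j')=\sum_ia_i\Omega_{ij}$, so that $a_2=(\Omega_{11}P_2-\Omega_{12}P_1)/\det\Omega$. If $P_1$ is a unit, then $\nu(a_2)=-1$. Otherwise $\nu(P_1)\ge2$, because $\partial_{x_i}P_1\equiv-\omega(\partial_{x_i}X,E_1)=0$, and then $\nu(a_2)\ge1$. The same alternative for $b_2$ is governed by $\omega(Y-X,E_1)$, which is congruent to $P_1$. So $\nu(a_2)+\nu(b_2)$ is either $-2$ or at least $2$, a contradiction.
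\end{proof}

\subsection{Ricci-flat examples}

For the tangents to a parabola, $J$ vanishes where the two points of tangency meet. We cancel this zero by adding variables. Given real weights $d_1,\dots,d_m$ and a matrix $\sB=(b_{ij})$, put
\[
\sB(s)=(b_{ij}s^{d_i+d_j})\quad(s>0),\qquad \dot\sB=\big((d_i+d_j)b_{ij}\big).
\]
A \emph{block of type $(m,l)$} consists of weights and real symmetric $m\times m$ matrices $\sA,\sB$ such that $\dot\sA,\dot\sB$ are invertible and
\[
\chi(s):=\det\big(I-\sA\,\sB(s)\big)=(1-s)^l.
\]

\begin{lem}\label{lem:lift}
A block of type $(m,2m+2)$ yields a Ricci-flat structure of type $(2)$ with $n=m+2$.
\end{lem}
\begin{proof}
Fix distinct $s_0,t_0>0$. For generic $\varepsilon\in\R$ the symmetric matrices
\[
F(s)=\big(I+\varepsilon\sA(s)\big)^{-1}\sA(s),\qquad G(t)=\big(\sB(1/t)+\varepsilon I\big)^{-1}
\]
are defined near $s_0,t_0$, and their derivatives are invertible. We have
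\[
F(s)-G(t)=\big(I+\varepsilon\sA(s)\big)^{-1}\big(\sA(s)\sB(1/t)-I\big)G(t),
\]
and $\sA(s)\sB(1/t)$ is conjugate to $\sA\,\sB(s/t)$. So $\det(F(s)-G(t))=\alpha(s)\beta(t)(s-t)^{2n-2}$ with nonvanishing $\alpha,\beta$.

Write $x=(x_1,x_2,\hat x)$ with $\hat x\in\R^m$, and similarly for $y$. Take
\[
f_L=\tfrac12x_1^2x_2+\tfrac12\hat x^TF(x_1)\hat x,\qquad
f_K=\tfrac12y_1^2y_2+\tfrac12\hat y^TG(y_1)\hat y.
\]
Equating $p_2$ on the two tangent spaces gives $q_1=(x_1+y_1)/2$, so $a_1=-b_1=(y_1-x_1)/2$. Expansion along the second row and column gives
\begin{gather*}
D=-(x_1-y_1)^2\det\big(F(x_1)-G(y_1)\big),\\
\det C[a]=-a_1^n\det F'(x_1),\qquad \det C'[b]=-b_1^n\det G'(y_1).
\end{gather*}
None of these vanishes, so the tangent spaces form a bi-Lagrangian structure on an open set. In \eqref{eq:A} the factors $(x_1-y_1)^{2n}$ cancel. Thus $J$ is a function of $x_1$ times a function of $y_1$, and $\Rc=0$.
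\end{proof}

\begin{lem}\label{lem:blocks}
There are blocks of types $(4,8)$, $(4,10)$, $(5,12)$, $(6,14)$ and $(3,8)$.
\end{lem}
\begin{proof}
\emph{Types $(4,8)$ and $(4,10)$.} Take $d=(0,2,1,2)$ and
\[
\sA=\mat{0&\sA_0\\ \sA_0^T&0},\quad \sB=\mat{0&\sB_0\\ \sB_0^T&0},\quad
\sA_0=\mat{\theta&1\\1&1},\quad \sB_0=\mat{c_1&c_2\\c_3&c_4}.
\]
Then $\chi=\big(1-\theta c_1s-c_2s^2-c_3s^3-c_4s^4+(\theta-1)\det\sB_0\,s^5\big)^2$. The invertibility conditions are $4\theta\ne6$ and $4c_1c_4\ne6c_2c_3$. For type $(4,8)$ take $\theta=1$ and $c=(4,-6,4,-1)$. For type $(4,10)$ take $c=(5/\theta,-10,10,-5)$, where $\theta=(31+4\sqrt{21})/50$ is a root of $100\theta^2-124\theta+25$.

\emph{Types $(5,12)$ and $(6,14)$.} Let $m\in\{5,6\}$; for $m=5$ omit the sixth coordinate throughout. Define $c_j$ by $(1-s)^{m+1}=1-\sum_{j=1}^7c_js^j$. Take $d=(6,7,1,-5,-2,1)$ and, in the standard basis,
\[
u=e_1+e_2,\quad v=c_7e_3+e_4+e_5,\quad \Pi=e_3e_3^T+e_6e_6^T,\quad \sA=uv^T+vu^T+\Pi.
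\]
The nonzero entries of $\sB$ on or above the diagonal are
\[
b_{13}=b_{56}=1,\qquad b_{22}=-1,\qquad b_{i4}=c_i,\quad b_{i5}=c_{i+3}\quad(i=1,2,3).
\]
Since $\Pi\sB(s)\Pi=0$, the matrix $I-\Pi\sB(s)$ has determinant $1$ and inverse $I+\Pi\sB(s)$. With $\tilde\sB=\sB(s)+\sB(s)\Pi\sB(s)$ we therefore have
\[
\chi=(1-u^T\tilde\sB v)^2-(u^T\tilde\sB u)(v^T\tilde\sB v).
\]
Here $\Pi\sB(s)u=s^7e_3$. This gives $u^T\tilde\sB u=-s^{14}+s^{14}=0$ and $u^T\tilde\sB v=\sum c_js^j$, so $\chi=(1-s)^{2m+2}$.

Expansion along rows and columns $4,5$ gives $|\det\dot\sA|=9\cdot2^{m-4}$. The leading $3\times3$ submatrix of $\dot\sB$ is invertible. Its Schur complement, multiplied by $-14$, is
\[
\mat{-2820&10512\\10512&-1140}\ \ (m=5),\qquad
\mat{-5684&*&0\\ *&*&14\\0&14&0}\ \ (m=6).
\]
Both are invertible.

\emph{Type $(3,8)$.} The polynomial
\[
k^7-6k^6+24k^5-52k^4+85k^3-68k^2+48k+24
\]
changes sign between $-0.30587$ and $-0.30586$. Let $k$ be a root in this interval, and put
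\[
\Delta=k^2-2k+6,\qquad \tau=\frac{6-4k}{\Delta},\qquad c=\frac{k\Delta^2+4\Delta-k-2}{k(k+2)}.
\]
Then
\begin{equation}\label{eq:k}
k(1-\tau)c=\tau-1+k^2\Delta+4k,\qquad (1-\tau^2)c=2k\Delta+8-4k^2.
\end{equation}
The first identity restates the definition of $c$. The second, multiplied by $\Delta^2$, is the equation for $k$. Define
\[
\alpha=\tfrac4k-2+2ks-2\Delta s^2+cs^3,\quad
\beta=(1-s)^4+(1+ks)\alpha,\quad
\gamma=(1+ks)\big((1-s)^4+\beta\big).
\]
The matrix $\Gamma(s)=\left[\begin{smallmatrix}\alpha&\beta\\ \beta&\gamma\end{smallmatrix}\right]$ has determinant $-(1-s)^8$. Expanding and using \eqref{eq:k}, we find
\begin{align*}
\beta&=\tfrac4k-1-\tau\Delta s^2+(c-2k\Delta-4)s^3+(1+kc)s^4,\\
\gamma&=\tfrac4k+\tau^2cs^3+2\tau(1+kc)s^4+k(2+kc)s^5.
\end{align*}
Thus $\Gamma(s)=\Gamma(0)+N^T\sB(s)N$, where $d=(\frac12,\frac32,\frac52)$, $b_{13}=(1-\tau)c-2k\Delta-4$, and
\[
N=\mat{1&0\\1&\tau\\0&1},\qquad
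\sB=\mat{2k&-\Delta&b_{13}\\-\Delta&c&1+kc\\b_{13}&1+kc&k(2+kc)}.
\]
For $\sA=-N\Gamma(0)^{-1}N^T$ we get $\chi=\det\Gamma(s)/\det\Gamma(0)=(1-s)^8$. Finally, the bounds on $k$ give, with an error below $0.01$ in each entry,
\[
\dot\sA\approx\mat{-13.08&4.18&42.23\\4.18&-0.73&-8.66\\42.23&-8.66&-75.39},\qquad
\dot\sB\approx\mat{-0.61&-13.41&5.39\\-13.41&-65.86&30.86\\5.39&30.86&-13.33}.
\]
Within this tolerance both determinants are less than $-90$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ricci}(b)]
Types add under direct sums. Lemma \ref{lem:blocks} gives type $(m,2m+2)$ for $m=3,4,5,6$. Adding copies of the block of type $(4,8)$ gives it for every $m\ge3$. Apply Lemma \ref{lem:lift}.
\end{proof}

\section{Scalar curvature of the space of rays}\label{sec:rays}

Let $\kappa\in\{0,1,-1\}$ be the curvature of the ambient space. For $\kappa\ne0$ we use the model $\langle x,x\rangle=\kappa$ in Euclidean or Minkowski space of dimension $n+1$. Parametrize $H,K$ by $x(s),y(t)$, with unit normals $N,N'$ and shape operators $W=dN$, $W'=dN'$. Put
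\[
v=x-y,\qquad \phi=\tfrac12\langle v,v\rangle,\qquad P=\langle N,v\rangle,\qquad Q=-\langle N',v\rangle.
\]
Let $\ell$ be the distance from $x$ to $y$. Let $(\rho,c)$ be $(\ell,1)$, $(\sin\ell,\cos\ell)$ or $(\sinh\ell,\cosh\ell)$ for $\kappa=0,1,-1$ respectively. Then
\[
c=1-\kappa\phi,\qquad \rho^2=\phi(2-\kappa\phi).
\]
Transversality means $PQ\ne0$. By the first variation formula, the Liouville form of a ray at its point $x$ is $d_s\ell$. So, up to an irrelevant sign, $A_{ij}=\partial_{s_i}\partial_{t_j}\ell$. The Euclidean case of the first formula below is in \cite{DZ}.

\begin{lem}\label{lem:rays}
Up to a function of $s$ times a function of $t$, we have $J=PQ/\rho^{n+1}$. If $v_H,v_K$ are the orthogonal projections of $v$ to $T_xH$ and $T_yK$, then
\begin{equation}\label{eq:S}
\begin{aligned}
\frac{\Sc}{\rho}={}&\frac{\tr W}{P}+\frac{\langle Wv_H,v_H\rangle}{P^3}
+\frac{\tr W'}{Q}+\frac{\langle W'v_K,v_K\rangle}{Q^3}\\
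&-(n+1)\frac{\langle N,N'\rangle}{PQ}-\frac{n(n+1)c}{\rho^2}.
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Let $e,e'$ be the unit tangents at $x,y$ of the geodesic from $y$ to $x$. Then $P=\rho\langle N,e\rangle$, $Q=-\rho\langle N',e'\rangle$ and $\langle e,e'\rangle=c$. Let $w_1,\dots,w_{n-1}$ be an orthonormal basis of the normal space of this geodesic, which is the same linear subspace at both ends. The vectors
\[
\xi_i=w_i-\frac{\rho\langle N,w_i\rangle}{P}\,e,\qquad
\eta_i=w_i+\frac{\rho\langle N',w_i\rangle}{Q}\,e'
\]
form bases of $T_xH$ and $T_yK$, of volumes $\rho/|P|$ and $\rho/|Q|$. We have
\[
\partial_\xi\ell=\langle\xi,e\rangle,\qquad \partial_\eta\ell=-\langle\eta,e'\rangle,\qquad
\partial_\xi\partial_\eta\phi=-\langle\xi,\eta\rangle.
\]
As $d\phi/d\ell=\rho$ and $d\rho/d\ell=c$, these give $\partial_{\xi_i}\partial_{\eta_j}\ell=-\delta_{ij}/\rho$. The formula for $J$ follows, and \eqref{eq:scal} becomes $\Sc=-\rho\,\Box\log|J|$ with $\Box=\sum\partial_{\xi_i}\partial_{\eta_i}$.

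From $\sum\langle\xi_i,e\rangle\langle\eta_i,e'\rangle=-c-\rho^2\langle N,N'\rangle/(PQ)$ we obtain
\[
\Box\log\rho=-\frac{nc}{\rho^2}-\frac{\langle N,N'\rangle}{PQ}.
\]
Next,
\[
\partial_{\xi_i}\partial_{\eta_i}\log|P|
=-\frac1P\Big\langle W\xi_i,\ \eta_i-\frac{\langle N,\eta_i\rangle}{P}v\Big\rangle
=-\frac{\langle W\xi_i,\xi_i\rangle}{P}.
\]
Indeed, the second vector in the middle expression is orthogonal to $N$ and has normal component $w_i$. So it equals $\xi_i$, modulo $x$ if $\kappa\ne0$. Finally, $\sum\xi_i\otimes\xi_i=\mathrm{id}+v_H\otimes v_H/P^2$ on $T_xH$. This gives the first two terms of \eqref{eq:S}, and the terms with $Q$ follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
If $H,K$ lie on one sphere in $\R^3$, then $PQ/\rho^4$ is constant, so $\Rc=0$. Conversely, let $\Sc$ be constant. We pass to Taylor series at an arbitrary pair of points and apply Lemma \ref{lem:val} in the variables $s,t$.

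\emph{The element $\phi$ is not a product.} Put $\hat x=(x,1,\frac12|x|^2)$ if $\kappa=0$ and $\hat x=(x,1)$ otherwise. There is a nondegenerate symmetric form on $\R^{n+2}$ with $(\hat x,\hat y)=-\phi$ and $(\hat x,\hat x)=0$. The $n+1$ vectors $\hat x$, $\partial_{s_i}\hat x$, $\partial_{s_1}^2\hat x$ are independent, because the $\partial_{s_i}\hat x$ have positive definite Gram matrix and are orthogonal to $\hat x$, while $(\hat x,\partial_{s_1}^2\hat x)\ne0$. The same holds for $\hat y$. So $\phi$ has tensor rank at least $2(n+1)-(n+2)=n\ge2$.

Choose a mixed valuation with $\nu(\phi)>0$. Then $c\equiv1$ and $\nu(\rho^2)=\nu(\phi)$. If $P$ and $Q$ were units, \eqref{eq:S} would give $\nu(\Sc^2)=-\nu(\phi)<0$, which is impossible for a constant. By symmetry assume $P\equiv0$. For $\kappa\ne0$ we also have $\langle v,x\rangle=\phi\equiv0$. So, modulo $\pi$, the vector $v$ is null and tangent to $H$.

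\emph{The case $n=2$.} A null vector in the tangent line is zero, so $v\equiv0$. In arc-length parameters $\partial_s\phi\equiv0$ and $\partial_s^2\phi\equiv1$, whence $\nu(\phi)=2$. The elements $P,\partial_sP,Q,\partial_tQ$ all vanish modulo $\pi$, so $\nu(P),\nu(Q)\ge2$. Thus $J^2=P^2Q^2/\rho^6$ has positive order. By Lemma \ref{lem:val}(b), $\Sc^2=(\partial_s\partial_t\log J^2)^2/(4J^2)$ has negative order, a contradiction.

\emph{The case $n\ge3$.} The $t$-derivations $\partial_\eta$ with coefficients in $\OO$ and $\partial_\eta\pi=0$ produce $n-2$ vectors $\partial_\eta v=-\partial_\eta y$ which are independent modulo $\pi$. In particular $v\not\equiv0$. So some $\partial_{s_i}\phi=\langle v,\partial_{s_i}x\rangle$ is a unit, and $\nu(\phi)=1$.

Write $P=\mu'\phi$ with $\mu'\in\OO$. Differentiation in $s$ gives $Wv\equiv\mu'v$. Hence $\mu'$ is congruent to an eigenvalue $\mu\in\Bbbk_1$ of $W$, and $v$ lies modulo $\pi$ in its eigenspace $\mathcal E$. In an orthonormal frame, $W$ is a symmetric matrix over the formally real field $\Frac\R[[s]]$. It is therefore diagonalizable over $\Bbbk_1$, and $\mathcal E$ is nondegenerate.

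The equations of $\mathcal E$ have coefficients in $\Bbbk_1$. So, modulo $\pi$, the $n-2$ vectors $\partial_\eta v$ lie in $\mathcal E$. They are orthogonal to $v$, since $\partial_\eta\phi\equiv0$. This forces $\dim\mathcal E=n-1$, that is, $dN=\mu\,dx$. As $n-1\ge2$, differentiating once more shows that $\mu$ is a real constant.

The element $P-\mu\phi$ of $R$ has zero $s$-derivatives, so it belongs to $\Bbbk_2$. It is not a unit, hence $P=\mu\phi$, and $\mu\ne0$. It follows that $N-\mu v$ is a unit normal of $K$, which we take as $N'$. Then
\[
W=W'=\mu\,\mathrm{id},\qquad P=Q=\mu\phi,\qquad \langle N,N'\rangle=1-\mu^2\phi.
\]
Since $|v_H|^2=|v_K|^2=\rho^2-P^2$, formula \eqref{eq:S} becomes
\[
\Sc^2=\phi(2-\kappa\phi)\left(\frac{3-n}{\mu^2\phi^2}+\frac{3n-3-2\kappa/\mu^2}{\phi}
-\frac{n(n+1)(1-\kappa\phi)}{\phi(2-\kappa\phi)}\right)^2.
\]
The series $\phi$ is not constant, so this rational function of $\phi$ must be constant. It has a pole at $0$ if $n\ne3$, and a pole at $2\kappa$ if $\kappa\ne0$. Thus $n=3$ and $\kappa=0$.

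The base points were arbitrary. Taking constant terms, we see that $H$ is umbilic with nonzero curvature at every point, so it lies on a sphere. The equality $P=\mu\phi$ says that every point of $K$ lies on the same sphere.
\end{proof}

\end{document}
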